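\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Distributional complexity of lens spaces and aspherical manifolds]
{On distributional topological complexity of lens spaces and aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30, Secondary 55M20, 55N15, 55T15, 20F65}

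\begin{abstract}
We determine the distributional LS-category and the distributional topological complexity of every lens space $L^m_r$ up to an absolute constant factor. For prime $r$ we find the exact values. For $r=p^k$ and $k\ll m\ll p^k$ we find the exact asymptotics, which is of order $m/\log(m/k)$.

For torsion free groups we prove that $\TC-\dTC$ is unbounded, already on closed aspherical manifolds, and we disprove the conjectural formula for $\dTC$ proposed by Jauhari and Knudsen.
\end{abstract}

\maketitle

\section{Introduction}

A motion planner on a configuration space $X$ joins every pair of states by a path. Unless $X$ is contractible, this cannot be done continuously. Farber's topological complexity $\TC(X)$ is one less than the number of continuous local rules that are needed~\cite{F}. Fixing the initial state gives the Lusternik--Schnirelmann category $\cat(X)$.

Dranishnikov and Jauhari~\cite{DJ}, and independently Knudsen and Weinberger~\cite{KW1}, allowed the planner to choose its path at random. The inequality $\dTC(X)\le n$ means that to each pair of states one can assign, continuously, a probability distribution on at most $n+1$ paths joining them. The distributional category $\dcat(X)$ is defined in the same way with the initial state fixed. The basic question is how much is gained by randomness. The gain can be very large: $\dTC(\R P^m)=1$ for all $m$, while $\TC(\R P^m)$ is essentially the immersion dimension~\cite{FTY}. In~\cite{Dr} this question was studied for two classes of spaces, lens spaces and aspherical spaces. We treat both.

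\

Let $L^m_r$ be an $m$-dimensional lens space of order $r$. Its category is $m$, and its topological complexity is not known in general, even for prime $r$ (see~\cite{FG,Mi}). Dranishnikov proved that $\dcat(L^m_r)\le r-1$ and $\dTC(L^m_r)\le 2r-1$. He deduced from Borsuk--Ulam theorems that $\dcat(L^m_r)=r-1$ when $r$ is a prime power and $m$ is large enough~\cite{Dr}. Our main result gives the size of both invariants for all $m$ and $r$. We write $p^k\|r$ if $p$ is a prime, $k\ge1$, and $p^k$ is the largest power of $p$ dividing $r$. Set
$$
F(m,r)=\max_{p^k\|r}\ \min\left\{p^k,\ \frac{m}{\log_p(p+m/k)}\right\}.
$$

{\bf Theorem A.} (Theorems~\ref{upper} and~\ref{lower}) {\em For every lens space,}
$$\tfrac1{16}\,F(m,r)\le\dcat(L^m_r)\le\dTC(L^m_r)\le 200\,F(m,r).$$

We have not tried to optimize these constants. In the range where the logarithm matters, we find the true ones.

\

{\bf Theorem B.} (Theorem~\ref{asymp}) {\em Fix a prime $p$, and let $m$ and $k$ vary so that $k/m\to0$ and $m/p^k\to 0$. Then}
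$$
\dcat(L^m_{p^k})\sim\frac{p}{p-1}\cdot\frac{m}{\log_p(m/k)},\qquad
\dTC(L^m_{p^k})\sim\frac{2p}{p-1}\cdot\frac{m}{\log_p(m/k)}.
$$

Thus randomness saves a logarithmic factor long before the order of the group becomes a constraint. We also show that the dimension from which $\dcat(L^m_{p^k})=p^k-1$ was proved in~\cite{Dr} is asymptotically the least possible (Corollary~\ref{threshold}).

It was left open in~\cite{Dr} whether $\dTC(L^m_p)=p-1$ for finite-dimensional lens spaces of odd prime order. The complete answer is elementary.

\

{\bf Theorem C.} (Theorem~\ref{prime}) {\em For every prime $p$ and every odd $m$,}
$$\dcat(L^m_p)=\min\{m,\,p-1\},\qquad \dTC(L^m_p)=\min\{2m-1,\,p-1\}.$$

The proofs of Theorems A and B reduce the problem to the existence of equivariant maps between representation spheres. Obstructing such maps by the $K$-theory Euler class goes back to Munkholm~\cite{Mu}; see also~\cite{Ba}. Constructing them by means of the Adams filtration is an idea of Stolz~\cite{St} and Meyer~\cite{Me}, who treated $\Z_4$ and $\Z_{p^2}$. Crabb studied such maps for general cyclic $p$-groups~\cite{Cr}. What we need, and prove, are estimates on both sides that are uniform in $p$ and $k$ and that match.

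\

For a torsion free group $\Gamma$ one has $\dcat(\Gamma)=\cat(\Gamma)$~\cite{KW1}. Dranishnikov asked whether also $\dTC(\Gamma)=\TC(\Gamma)$, and proved this for groups with unique roots~\cite{Dr}. Jauhari and Knudsen~\cite{JK} enlarged the class. They introduced a third invariant $\TC_{\mathcal P}$, defined by the permutational family of subgroups, with
$$\cd(\Gamma)\le\TC_{\mathcal P}(\Gamma)\le\dTC(\Gamma)\le\TC(\Gamma)\le2\cd(\Gamma).$$
They conjectured that $\TC_{\mathcal P}=\dTC$ for torsion free groups, and asked whether either of the two middle inequalities can be strict. We show that both gaps are unbounded.

\

{\bf Theorem D.} (Theorem~\ref{gap}) {\em For every $k\ge2$ there is a closed aspherical manifold $M$ of dimension $n=k2^k$ with}
$$\dTC(M)\le 2n-k\quad\text{and}\quad \TC(M)\ge 2n-1.$$

{\bf Theorem E.} (Theorem~\ref{JKconj}) {\em For every $k\ge 1$ there is a torsion free group $\Gamma$ with finite $B\Gamma$ such that $\TC_{\mathcal P}(\Gamma)\le k+2$ and $\dTC(\Gamma)\ge2k$.}

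\

Thus the conjecture fails asymptotically by a factor of $2$, which is the largest possible.

Two things are left undecided. We do not find the exact values for lens spaces of composite order, and we do not know whether the gap in Theorem D can grow faster than the logarithm of the dimension.

\section{Preliminaries}

\subsection{$\dcat$ and $\dTC$}
Let $\B_N(X)$ be the space of probability measures on $X$ with at most $N$ points in the support, with the quotient topology as in~\cite{KW1,Dr}. A {\em $\B_N$-section} of a map $f:E\to B$ is a continuous map $B\to\B_N(E)$ that sends each $b$ to a measure on $f^{-1}(b)$. Let $P(X)$ be the path space and $P_0(X)$ the space of paths starting at a base point.

\begin{defin}
The number $\dTC(X)$ is the least $n$ for which the end-point map $P(X)\to X\times X$ has a $\B_{n+1}$-section. The number $\dcat(X)$ is the least $n$ for which $P_0(X)\to X$ has one.
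\end{defin}

These are homotopy invariants. They satisfy $\dcat\le\dTC\le\TC$ and $\dcat\le\cat$, and they vanish only for contractible spaces~\cite{DJ,KW1}.

For a discrete set $S$, the space $\B_N(S)$ is the $(N-1)$-skeleton of the simplex $\Delta(S)$ spanned by $S$. For a group $\Gamma$, let $\Gamma\times\Gamma$ act on the set $\Gamma$ by $(a,b)g=agb^{-1}$.

\begin{thm}\label{char}\cite{KW1,Dr}
For a torsion free group $\Gamma$, we have $\dTC(\Gamma)\le n$ if and only if there is an equivariant map $E\Gamma\times E\Gamma\to\B_{n+1}(\Gamma)$.
\end{thm}

By~\cite{JK}, the barycentric subdivision of $\Delta(\Gamma)$ is a classifying space for the permutational family. Hence $\TC_{\mathcal P}(\Gamma)$, which is denoted there by $\TC_{\mathcal P_2}(\Gamma^2)$, is the least $n$ for which $E\Gamma\times E\Gamma$ maps equivariantly to the $n$-skeleton of this subdivision.

\subsection{The weight of a $G$-complex}
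Fixed sets of the complexes $\B_N(G)$ were used in~\cite{KW2} to study finite groups. The following notion records what we need about them.

\begin{defin}
Let $Y$ be a $G$-CW-complex with finite isotropy groups. Its {\em weight} $\wt(Y)$ is the supremum of $|C|(i+1)$ over all cells, where $i$ is the dimension of the cell and $C$ is its isotropy group.
\end{defin}

For a complex representation $V$ of a finite group, the unit sphere satisfies
\begin{equation}\label{wtsphere}
\wt(S(V))\le\max_C\ 2\,|C|\dim_{\mathbb C}V^C,
\end{equation}
where $C$ runs over all subgroups.

\begin{prop}\label{weight}
If $\wt(Y)\le N$ and $S$ is a nonempty $G$-set, then there is a $G$-map $Y\to\B_N(S)$.
\end{prop}
\begin{proof}
Let $C$ be a finite subgroup and $q=\lfloor N/|C|\rfloor$. The fixed set $\B_N(S)^C$ is a subcomplex of the simplex whose vertices are the uniform measures on the $C$-orbits. Each orbit has at most $|C|$ points, so this subcomplex contains the whole $(q-1)$-skeleton. It is therefore $(q-2)$-connected. A cell of $Y$ with isotropy $C$ has dimension at most $q-1$, so the map can be built by induction on skeleta.
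\end{proof}

If $C$ acts freely on $S$, the same description gives
\begin{equation}\label{fixdim}
\dim\B_N(S)^C\le\lfloor N/|C|\rfloor-1.
\end{equation}

\subsection{Lens spaces and equivariant maps}
Here and in Sections 3 and 4, $r\ge2$, $m=2d-1$, and $G=\Z_r$ acts freely and unitarily on $S^m\subset\mathbb C^d$ with quotient $L=L^m_r$. Let $Z=(S^m\times S^m)/G$ be the quotient by the diagonal action. The rule $g[x,y]=[x,gy]$ makes $Z\to L\times L$ a principal $G$-covering.

For a free $G$-complex $E$, let $\omega(E)$ be the least $N$ such that there is a $G$-map $E\to\B_N(G)$. Such a map is the same thing as a $\B_N$-section of $E\to E/G$.

\begin{prop}\label{reduction}
We have
$$\omega(S^m)-1\le\dcat(L)\le\omega(S^m),\qquad \omega(Z)-1\le\dTC(L)\le\omega(Z).$$
\end{prop}
\begin{proof}
Sending a path in $L$ to the pair of end points of a lift gives a map $P(L)\to Z$ over $L\times L$. Pushing measures forward yields $\omega(Z)\le\dTC(L)+1$.

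Conversely, choose $0<\varepsilon<1$ so that distinct points of a $G$-orbit are at distance more than $2\varepsilon$. Let $\rho:[0,2]\to[0,1]$ be continuous, equal to $1$ near $0$, and supported in $[0,\varepsilon)$. For $z\ne-x$ let $\gamma(x,z)$ be the minimal geodesic from $x$ to $z$. For $|x+z|<\varepsilon$ let $\gamma'(x,z)$ be the half-circle $e^{\pi it}x$ followed by $\gamma(-x,z)$. Project both paths to $L$ and put
$$\sigma[x,z]=(1-\rho(|x+z|))\,\delta_{\gamma(x,z)}+\rho(|x+z|)\,\delta_{\gamma'(x,z)}.$$
This is well defined and continuous on $Z$, because $G$ acts unitarily. In each fiber $\{[x,gy]\mid g\in G\}$ there is at most one point at which $\rho\ne0$. Hence integrating $\sigma$ against a $\B_N$-section of $Z\to L\times L$ gives a $\B_{N+1}$-section of $P(L)\to L\times L$.

The same two arguments with $x$ fixed give the inequalities for $\dcat$.
\end{proof}

\subsection{Notations and conventions}
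We fix a faithful character $\lambda$ of $G$ and use the same letter for its restrictions to subgroups. The direct sum of $a$ copies of $\lambda$ is $a\lambda$. Every free $G$-complex of dimension at most $2a-1$ maps equivariantly to every $(2a-1)$-sphere with a $G$-action. In particular, $S^m$ and $S(d\lambda)$ map to each other.

We take for $BG$ the infinite lens space with one cell in each dimension, so that $BG^{(2a-1)}=S(a\lambda)/G$. The Sylow $p$-subgroup of $G$ is $G_p$, and $\nu_p$ is the $p$-adic valuation.

\section{Upper bounds for $\dcat$ and $\dTC$ of lens spaces}

\subsection{Elementary bounds}

\begin{prop}\label{elementary}
For all $m$ and $r$, $\dTC(L^m_r)\le\min\{r-1,\,2m-1\}$.
\end{prop}
\begin{proof}
For $x,y\in S^m$, give the projection to $L$ of the minimal geodesic from $x$ to $gy$ the mass
$$\frac{1+\langle x,gy\rangle}{r},\qquad g\in G,$$
where $\langle\ ,\ \rangle$ is the real inner product. The masses add up to $1$, since $\sum_g gy=0$. A mass vanishes exactly when its geodesic is not unique. The resulting measure depends only on the orbits of $x$ and $y$.

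The measure is clearly continuous on the compact space of tuples $(x,y,(\gamma_g)_{g\in G})$, where $\gamma_g$ is a minimal geodesic from $x$ to $gy$. Since $L\times L$ is a quotient of that space, we obtain a $\B_r$-section. Thus $\dTC(L)\le r-1$.

The bound $\TC(L)\le 2m-1$ is known~\cite{FG,CV}, and we recall the reason. It is clear for $m=1$. For $m>1$ it is equivalent to the vanishing of the $2m$-th power of the canonical class in the twisted cohomology of $L\times L$~\cite{CF}. This class is pulled back along the map $L\times L\to BG$ that classifies $Z$. Since $H_{2m}(G;\Z)=0$, the power evaluates to zero on the fundamental class. So it vanishes by Poincar\'e duality.
\end{proof}

\subsection{Maps between representation spheres}
In this subsection $G=\Z_{p^k}$. The next proof follows the method of Stolz~\cite{St} and Meyer~\cite{Me}, keeping track of $k$. It uses two classical facts.

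\

(1) {\em The vanishing line} (\cite{Ad}, \cite[Theorem 3.4.5]{Ra}). Over the mod $p$ Steenrod algebra, $\Ext^{s,t}(\F_p,\F_p)=0$ for $0<t-s<(2p-2)s-3$.

Let $\cdots\to S_1\to S_0$ be the minimal Adams tower of the $p$-complete sphere spectrum. The $E_2$-term for $S_s$ is the part of $\Ext$ in filtration at least $s$. Hence $\pi_iS_s=0$ for $i<0$ and for $0<i<(2p-2)s-3$. Also, $\pi_0S_s$ maps isomorphically onto $p^s\pi_0S_0$.

\

(2) {\em The stable range at $p$} (Freudenthal for $p=2$, Serre~\cite{Se} for odd $p$). The relative homotopy groups $\pi_i(\Omega^\infty\Sigma^\infty S^{2b-1},S^{2b-1})$ are finite, and their order is prime to $p$ for $i\le 2pb-3$.

\begin{prop}\label{step}
If $0<a\le p(b-k-1)$, then there is a $G$-map $S(a\lambda)\to S(b\lambda^p)$.
\end{prop}
\begin{proof}
Let $B=BG^{(2a)}$ and let $\xi$ be the line bundle over $B$ associated with $\lambda^p$. It suffices to find a section of the sphere bundle $S(b\xi)$. The reduced integral homology of $B$ is killed by $p^k$, and so is its cohomology in positive degrees with any constant coefficients.

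{\em Step 1: the stable Euler class vanishes.} The stable cohomotopy Euler class of $b\xi$ is the composition of maps of Thom spectra
$$\gamma:\ T=B^{-b\xi}\to B^{-(b-1)\xi}\to\dots\to B^{0}\to S^0.$$
Under the Thom isomorphisms, each of the first $b$ maps induces multiplication by $c_1(\xi)=p\,c_1(\lambda)$. This is zero in mod $p$ cohomology. Hence the $p$-completion of $\gamma$ lifts to a map $T\to S_b$.

Consider the composition $f:T\to S_b\to S_{b-k}$. Its image in $H^0(T;\pi_0S_{b-k})$ is divisible by $p^k$. This group is isomorphic to $H^{2b}(B;\pi_0S_{b-k})$, so the image is zero. Therefore $f$ lifts to the $0$-connected cover of $S_{b-k}$. Since
$$\dim T=2a-2b\le(2p-2)(b-k)-2k-2p<(2p-2)(b-k)-3,$$
fact (1) shows that $f$ is null. So $\gamma$ vanishes after $p$-completion. By the Atiyah--Hirzebruch spectral sequence, $[T,S^0]$ is a finite $p$-group. Thus $\gamma=0$.

{\em Step 2: desuspension.} Let $E\to B$ be the fibration whose fiber over $x$ is the space of paths from $\infty$ to $0$ in $\Omega^\infty\Sigma^\infty S^{b\xi_x}$. Here $S^{b\xi_x}$ is the one-point compactification of the fiber of $b\xi$. A null-homotopy of $\gamma$ gives a section of $E$.

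Sending a unit vector to the ray through it gives a map $S(b\xi)\to E$. On fibers this is the stabilization $S^{2b-1}\to\Omega^\infty\Sigma^\infty S^{2b-1}$. The obstructions to deforming the section into $S(b\xi)$ lie in
$$H^i\bigl(B;\pi_i(\Omega^\infty\Sigma^\infty S^{2b-1},S^{2b-1})\bigr),\qquad 0<i\le 2a.$$
The coefficients are constant, because the whole construction is pulled back from the simply connected space $BU(b)$. Since $2a\le2pb-3$, these groups vanish by fact (2).
\end{proof}

\begin{cor}\label{iterate}
Let $V=\bigoplus_{j\in J}b_j\lambda^{p^j}$, where $J\subset\{0,\dots,k\}$. If
$$0<a\le\sum_{j\in J}p^j(b_j-2k-2),$$
then there is a $G$-map $S(a\lambda)\to S(V)$.
\end{cor}
\begin{proof}
First consider one summand $b\lambda^{p^j}$ with $b>2k+2$. Put $a_j=b$ and $a_{i-1}=p(a_i-k-1)$. Since $p+\dots+p^{j-i}\le2p^{j-i}$, we have $a_i\ge p^{j-i}(b-2k-2)>0$.

Proposition~\ref{step}, applied to the group $G/\ker\lambda^{p^{i-1}}$ of order at most $p^k$, gives a map $S(a_{i-1}\lambda^{p^{i-1}})\to S(a_i\lambda^{p^i})$. The composition of these maps is a map $S(a_0\lambda)\to S(b\lambda^{p^j})$. In general, take the join of such maps over all $j$ with $b_j>2k+2$.
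\end{proof}

The summand $\lambda^{p^j}$ is $p^j$ times as costly as $\lambda$ in~\eqref{wtsphere}. By the corollary, it also accommodates about $p^j$ times as many dimensions. The logarithm in Theorems A and B arises because all values of $j$ can be used at once.

\subsection{The upper bounds}

\begin{prop}\label{upperpk}
Let $G=\Z_{p^k}$ and let $E$ be a free $G$-complex with
$$\dim E+2\le N\Bigl(\frac{p-1}{p}\log_p\frac Nk-20\Bigr).$$
Then $\omega(E)\le N$.
\end{prop}
\begin{proof}
If $N\ge p^k$, then $\B_N(G)$ has a fixed point. So assume $N<p^k$. The hypothesis forces $N\ge k$. Put $h=\lfloor\log_p(N/k)\rfloor<k$ and
$$V=\bigoplus_{j=0}^hb_j\lambda^{p^j},\qquad b_j=\Bigl\lfloor\frac{(p-1)N}{2p^{j+1}}\Bigr\rfloor.$$
The subgroup of order $p^i$ fixes a subspace of dimension $\sum_{j\ge i}b_j\le N/(2p^i)$. Hence $\wt(S(V))\le N$. Since $2p^h(2k+3)\le10kp^h\le10N$, we have
$$\sum_{j=0}^hp^j(b_j-2k-2)\ge(h+1)\frac{p-1}{2p}N-10N\ge\frac{\dim E+2}{2}.$$
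For $a=\lceil(\dim E+1)/2\rceil$, Corollary~\ref{iterate} and Proposition~\ref{weight} now give $G$-maps $E\to S(a\lambda)\to S(V)\to\B_N(G)$.
\end{proof}

\begin{thm}\label{upper}
For all $m$ and $r$, $\dTC(L^m_r)\le200\,F(m,r)$.
\end{thm}
\begin{proof}
Write $F=F(m,r)$ and $n=\lceil48F\rceil$. Since $\log_p(p+m/k)\le\log_2(2+m)\le2m$, we have $F\ge1/2$, and so $4n\le200F$. By Proposition~\ref{reduction} it suffices to show that $\omega(Z)\le4n$. If $n\ge m$, this follows from $\wt(Z)=2m+1$. So assume $n<m$.

{\em Step 1: one prime at a time.} For each $p^k\|r$ we choose a representation $V_p$ of $G$ with a $G_p$-map $S((m+1)\lambda)\to S(V_p)$.

If $p^k\le n$, take $V_p=\lambda^{p^k}$, on which $G_p$ acts trivially.

Suppose that $p^k>n$, and put $\ell=\log_p(p+m/k)$. Then $p^k>F$, so $m/\ell\le F$ and $n\ge48m/\ell$. As $n<m$, we get $\ell>48$. It follows that $m/k=p^\ell-p\ge p^\ell/2$ and
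$$n/k\ge24p^\ell/\ell\ge p^{\ell/2}.$$
Thus $h=\lfloor\log_p(n/k)\rfloor$ satisfies $\ell/2-1\le h<k$. Take
$$V_p=\bigoplus_{j=2}^h\lfloor n/p^j\rfloor\,\lambda^{p^j}.$$
Then
\begin{align*}
\sum_{j=2}^hp^j\bigl(\lfloor n/p^j\rfloor-2k-2\bigr)&\ge(h-1)n-2p^h(2k+3)\\
&\ge(h-11)n\ge \ell n/4\ge12m,
\end{align*}
and Corollary~\ref{iterate} gives the required map.

{\em Step 2: the weight.} Let $V=\bigoplus_pV_p$. At most $n$ primes are of the first kind. The primes of the second kind contribute at most $n\sum_p1/(p(p-1))\le n$ to the dimension. Hence $\dim_{\mathbb C}V\le2n$.

The kernel of each character in $V_p$ is a $p$-group. So a nontrivial subgroup $C$ with $V^C\ne0$ has order $p^i$ for some $p$, and $V^C=V_p^C$. For both kinds of primes, $p^i\dim V_p^C\le2n$. By~\eqref{wtsphere}, $\wt(S(V))\le4n$.

{\em Step 3: assembling the primes.} The inclusions $G_p\subset G$ induce a map
$$\bigvee_pBG_p^{(2m)}\to BG^{(2m)},$$
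which is an isomorphism in integral homology. By Step 1, the sphere bundle associated with $V$ has a section over each summand. Since the fiber is connected, it has a section over the wedge. The bundle is complex, so the obstructions to extending this section over the mapping cylinder have constant coefficients. They therefore vanish.

We obtain $G$-maps $Z\to EG^{(2m)}\to S(V)\to\B_{4n}(G)$, the last one by Proposition~\ref{weight}.
\end{proof}

\section{Lower bounds for $\dcat$ and $\dTC$ of lens spaces}

\subsection{Prime order}

\begin{thm}\label{prime}
For prime $p$, $\dcat(L^m_p)=\min\{m,p-1\}$ and $\dTC(L^m_p)=\min\{2m-1,p-1\}$.
\end{thm}
\begin{proof}
The upper bounds follow from Proposition~\ref{elementary} and from $\dcat(L)\le\cat(L)\le m$. For $p=2$ the lower bounds hold because $L$ is not contractible. Let $p$ be odd.

For $N<p$, the group $G$ acts freely on the $(N-1)$-dimensional complex $\B_N(G)$. Hence $\omega(E)>N$ whenever $H^N(BG;\F_p)\to H^N(E/G;\F_p)$ is nonzero. For $E=S^m$ this holds for all $N\le m$.

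Now let $E=Z$ and $N=\min\{2m-1,p-1\}=2j+\epsilon$ with $\epsilon\in\{0,1\}$. We have $H^*(BG;\F_p)=\Lambda(u)\otimes\F_p[y]$, and $H^*(L;\F_p)$ is its quotient by $y^d$. The class $u^\epsilon y^j$ pulls back to $(u_2-u_1)^\epsilon(y_2-y_1)^j$ on $L\times L$. Here $j\le2d-2$ and $j<p$. So the monomial $u_2^\epsilon y_1^{\lfloor j/2\rfloor}y_2^{\lceil j/2\rceil}$ is nonzero and occurs with nonzero coefficient. Proposition~\ref{reduction} completes the proof.
\end{proof}

\subsection{The Euler class in $K$-theory}
Let $p^k\|r$ and $N<p^k$. Put
$$n_i=\bigl\lceil\tfrac12\lfloor N/p^i\rfloor\bigr\rceil .$$
Then $n_i\le N/(2p^i)+1/2$, and $n_i=0$ for $p^i>N$. We regard $\lambda$ as a variable, put $x=1-\lambda$, and define
$$e_N=\prod_{i\ge0}\Phi_{p^i}(\lambda)^{n_i}\in\Z[\lambda]=\Z[x],$$
where $\Phi_{p^i}$ is the cyclotomic polynomial, of degree $\phi(p^i)$.

\begin{prop}\label{euler}
{\rm (a)} If $\omega(S^m)\le N$, then $e_N\in(x^d,\ \lambda^{p^k}-1)$.

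{\rm (b)} If $r=p^k$ and $\omega(Z)\le N$, then
$$e_N(\lambda_1\lambda_2)\in(x_1^d,\ x_2^d,\ \lambda_1^{p^k}-1,\ \lambda_2^{p^k}-1)\subset\Z[\lambda_1,\lambda_2],$$
where $x_i=1-\lambda_i$.
\end{prop}
\begin{proof}
Consider the $G_p$-representation $V=\bigoplus_j(n_j-n_{j+1})\lambda^{p^j}$. The subgroup $C$ of order $p^i$ has fixed sphere $S(V)^C=S^{2n_i-1}$. By~\eqref{fixdim}, $\dim\B_N(G)^C\le2n_i-1$. Hence there is a $G_p$-map $\B_N(G)\to S(V)$. The Euler class of $V$ in equivariant $K$-theory is
$$\prod_j(1-\lambda^{p^j})^{n_j-n_{j+1}}=\pm e_N.$$
It vanishes on every $G_p$-space that maps to $S(V)$.

In case (a), $S(d\lambda)$ is such a space. The Gysin sequence~\cite{Sg} gives $K_{G_p}(S(d\lambda))=\Z[\lambda]/(\lambda^{p^k}-1,x^d)$.

In case (b), define characters of $G\times G$ by $\lambda_1(a,b)=\lambda(a)^{-1}$ and $\lambda_2(a,b)=\lambda(b)$. There is a map $S(d\lambda_1)\times S(d\lambda_2)\to S^m\times S^m\to Z$, equivariant with respect to the homomorphism $(a,b)\mapsto a^{-1}b$. Under this homomorphism $\lambda$ pulls back to $\lambda_1\lambda_2$. Two applications of the Gysin sequence show that the kernel of
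$$R(G\times G)\to K_{G\times G}\bigl(S(d\lambda_1)\times S(d\lambda_2)\bigr)$$
is generated by $x_1^d$ and $x_2^d$.
\end{proof}

For a real number $s\ge1$, define
$$w_s\Bigl(\sum a_ix^i\Bigr)=\min_i\bigl(i+s\,\nu_p(a_i)\bigr).$$
This is a Gauss valuation on $\Z[x]$; in particular $w_s(fg)=w_s(f)+w_s(g)$. For $i\ge1$ the polynomial $\Phi_{p^i}(1-x)$ is Eisenstein. Thus $w_s(\Phi_{p^i})=\min\{\phi(p^i),s\}$ for all $i\ge0$.

\begin{prop}\label{gauss}
Let $h=\lceil\log_ps\rceil$. Then
$$w_s(\lambda^{p^k}-1)\ge s(k-h)\qquad\text{and}\qquad w_s(e_N)\le\frac N2\Bigl(\frac{p-1}{p}h+3\Bigr).$$
\end{prop}
\begin{proof}
We have $\lambda^{p^k}-1=\prod_{i\le k}\Phi_{p^i}$, and $\phi(p^i)\ge s$ for $i>h$. This gives the first inequality. For the second,
$$w_s(e_N)\le\frac N2\Bigl(1+\sum_{i=1}^h\frac{\phi(p^i)}{p^i}+\sum_{i>h}\frac{s}{p^i}\Bigr)+\frac12\sum_{p^i\le N}\phi(p^i).$$
The three sums are at most $h(p-1)/p$, $1$ and $N$, respectively.
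\end{proof}

\begin{cor}\label{twobounds}
Let $p^k\|r$ and $\omega(S^m)\le N<p^k$. Then:

{\rm (a)} $m+1\le N\bigl(\frac{p-1}{p}k+2\bigr)$;

{\rm (b)} $m+1\le N\bigl(\frac{p-1}{p}h+3\bigr)$ whenever $s\ge1$, $h=\lceil\log_ps\rceil$ and $s(k-h)\ge d$.
\end{cor}
\begin{proof}
(a) Let $\zeta$ be a primitive $p^k$-th root of unity. By Proposition~\ref{euler}(a), $(1-\zeta)^d$ divides $e_N(\zeta)$ in $\Z[\zeta]$. For $i<k$, the number $\Phi_{p^i}(\zeta)$ is a unit times $(1-\zeta)^{\phi(p^i)}$. Hence
$$d\le\sum_{i<k}n_i\phi(p^i)\le\frac N2\Bigl(1+\frac{p-1}{p}(k-1)\Bigr)+\frac N2.$$

(b) Both generators of the ideal in Proposition~\ref{euler}(a) have $w_s\ge d$. Hence $w_s(e_N)\ge d$, and Proposition~\ref{gauss} applies.
\end{proof}

\subsection{The lower bounds}

\begin{thm}\label{lower}
For all $m$ and $r$, $\dcat(L^m_r)\ge F(m,r)/16$.
\end{thm}
\begin{proof}
Put $N=\dcat(L)+1$, so that $\omega(S^m)\le N$ and $\dcat(L)\ge N/2$. Let $p^k\|r$ and $\ell=\log_p(p+m/k)\ge1$. It suffices to show that $N<p^k$ implies $m\le8N\ell$.

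Take $s=\max\{1,2m/k\}$. Then $h=\lceil\log_ps\rceil\le\ell+2$. If $h\le k/2$, then $s(k-h)\ge m\ge d$, and Corollary~\ref{twobounds}(b) gives
$$m\le N(h+3)\le6N\ell.$$
If $h>k/2$, then Corollary~\ref{twobounds}(a) gives
$$m\le N(k+2)\le N(2\ell+6)\le8N\ell.\qedhere$$
\end{proof}

\begin{thm}\label{asymp}
Fix a prime $p$ and put $\ell=\log_p(m/k)$. If $k/m\to0$ and $m/p^k\to0$, then
$$\dcat(L^m_{p^k})\sim\frac p{p-1}\cdot\frac m\ell\qquad\text{and}\qquad\dTC(L^m_{p^k})\sim\frac{2p}{p-1}\cdot\frac m\ell.$$
\end{thm}
\begin{proof}
Note that $m$, $k$ and $\ell$ tend to infinity.

{\em Upper bounds.} Fix $\varepsilon>0$ and let $N=\lceil(1+\varepsilon)\frac p{p-1}\frac m\ell\rceil$. Then $\log_p(N/k)\ge\ell-\log_p\ell$. So Proposition~\ref{upperpk} eventually gives $\omega(S^m)\le N$ and $\omega(Z)\le2N$. Now apply Proposition~\ref{reduction}.

{\em Choice of the valuation.} Put
$$c=k-\lceil\log_p2m\rceil,\qquad s=2m/c,\qquad h=\lceil\log_ps\rceil.$$
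Then $c\to\infty$. Eventually $1\le s\le2m$, so $k-h\ge c$ and $s(k-h)\ge2m$.

We claim that $h\sim\ell$. Indeed, $h=\ell+\log_p(k/c)+O(1)$. If $c\ge k/2$, the middle term is bounded. Otherwise $k=O(\log m)$, so the middle term is $O(\log\log m)$ while $\ell\sim\log_pm$.

{\em Lower bound for $\dcat$.} Take $N=\dcat(L)+1$, which is at most $2m<p^k$. Corollary~\ref{twobounds}(b) gives $N\ge(1-o(1))\frac p{p-1}\frac m\ell$.

{\em Lower bound for $\dTC$.} Take $N=\dTC(L)+1\le2m<p^k$. Let $t=\lceil\sqrt c\,\rceil$. Let $a$ be obtained from $d-1$ by keeping its $t$ leading digits in base $p$ and replacing the other digits by zeros. Then $a\le d-1$ and $2a\sim m$. By Kummer's theorem on carries, $\nu_p\binom{2a}{a}\le t$.

For $1\le j\le a$ we have $\nu_p\binom{p^k}{j}=k-\nu_p(j)\ge c$. Hence $\lambda_1^{p^k}=\lambda_2^{p^k}=1$ in the ring
$$\Z[x_1,x_2]/(p^c,\ x_1^{a+1},\ x_2^{a+1}).$$
By Proposition~\ref{euler}(b), the polynomial $e_N$ becomes zero in this ring after the substitution $x=1-\lambda_1\lambda_2=x_1+x_2-x_1x_2$.

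For $f\in\Z[x]$, let $\varphi(f)$ be the coefficient of $x_1^ax_2^a$ in $f(x_1+x_2-x_1x_2)$. Then $\varphi(x^j)=0$ for $j>2a$, and $\varphi(x^{2a})=\binom{2a}a$. Moreover, $p^c$ divides $\varphi(x^je_N)$ for every $j$. Put
$$\psi=\sum_{j=0}^{2a}\varphi(x^{2a-j})\,x^j.$$
For $j\le2a$, the coefficient of $x^j$ in $e_N\psi$ is $\varphi(x^{2a-j}e_N)$. Therefore
$$w_s(e_N\psi)\ge\min\{sc,\,2a+1\}=2a+1.$$
The constant term of $\psi$ shows that $w_s(\psi)\le st=2mt/c=o(m)$. Hence $w_s(e_N)\ge(1-o(1))m$. Proposition~\ref{gauss} now gives $N\ge(2-o(1))\frac p{p-1}\frac m\ell$.
\end{proof}

\begin{cor}\label{threshold}
For fixed $p$ and $k\to\infty$, the least $m$ with $\dcat(L^m_{p^k})=p^k-1$ is asymptotic to $k(p-1)p^{k-1}$.
\end{cor}
\begin{proof}
Corollary~\ref{twobounds}(a) with $N=p^k-1$, together with Propositions~\ref{reduction} and~\ref{elementary}, gives the equality for $m\ge(1+o(1))k(p-1)p^{k-1}$. This direction is already in~\cite{Dr}. Proposition~\ref{upperpk} with $N=p^k-2$ gives $\dcat(L^m_{p^k})\le p^k-2$ for $m\le(1-o(1))k(p-1)p^{k-1}$.
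\end{proof}

\section{$\dTC$ of torsion free groups}

\subsection{Groups with a central lattice}
Let $H$ be a finite subgroup of the torus $T=\R^k/\Z^k$, and let $Q$ be a finite connected aspherical $H$-CW-complex. Put
$$X=(Q\times T)/H,\qquad\Gamma=\pi_1(X).$$
The space $X$ is a bundle over the torus $T/H$ with fiber $Q$. So it is aspherical, and $\Gamma$ is torsion free.

The next proposition divides $X\times X$ by the diagonal action of $T$. For free actions this is a known way to bound $\TC$~\cite{Gr}. Here the action has finite isotropy groups, and the three invariants treat them differently.

\begin{prop}\label{central}
We have $\TC_{\mathcal P}(\Gamma)\le2\dim Q+k$ and
$$\dTC(\Gamma)+1\le\max_C\ |C|\,(2\dim Q^C+k+1),$$
where $C$ runs over the subgroups of $H$ with $Q^C\neq\emptyset$.
\end{prop}
\begin{proof}
We have $E\Gamma=\tilde Q\times\R^k$. The group $\Gamma$ consists of the pairs $(\tilde h,v)$, where $v\in\R^k$ projects to an element $h\in H$ and $\tilde h$ is a lift of $h:Q\to Q$ to $\tilde Q$. The pairs $(1,v)$ with $v\in\Z^k$ form a central subgroup $A$.

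Let $\Gamma\times\Gamma$ act on $W=\tilde Q\times\tilde Q\times\R^k$ by
$$\bigl((\tilde h,v),(\tilde h',v')\bigr)(x,y,u)=(\tilde hx,\ \tilde h'y,\ u+v-v').$$
Subtracting the $\R^k$-coordinates gives an equivariant map $E\Gamma\times E\Gamma\to W$. The diagonal copy $\delta A$ of $A$ acts trivially both on $W$ and on the set $\Gamma$. So both carry actions of $\bar\Gamma=(\Gamma\times\Gamma)/\delta A$. A translation-invariant cell structure on $\R^k$ makes $W$ a $\bar\Gamma$-CW-complex.

An element that fixes $(x,y,u)$ has $v=v'$, and hence $h=h'$. This element $h$ fixes the images of $x$ and $y$ in $Q$, and it determines the lifts $\tilde h$ and $\tilde h'$. Thus the isotropy group in $\bar\Gamma$ of a cell of $W$ is isomorphic to a subgroup $C\subset H$, and the cell has dimension at most $2\dim Q^C+k$. Proposition~\ref{weight} and Theorem~\ref{char} give the second inequality.

Every finite subgroup of $\bar\Gamma$ has a nonempty convex fixed set in $\Delta(\Gamma)$. Hence there is an equivariant cellular map from $W$ to the barycentric subdivision of $\Delta(\Gamma)$. Since $\dim W=2\dim Q+k$, the first inequality follows.
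\end{proof}

\subsection{The gap between $\dTC$ and $\TC$}

\begin{thm}\label{gap}
For every $k\ge2$ there is a closed aspherical manifold $M$ of dimension $n=k2^k$ with $\dTC(M)\le2n-k$ and $\TC(M)\ge2n-1$.
\end{thm}
\begin{proof}
{\em The construction.} Let $D=k(2^k-1)$, and let $\Sigma$ be the barycentric subdivision of the boundary of the $D$-dimensional cross-polytope. The vertices of $\Sigma$ are the faces of the cross-polytope. Color each face by its number of vertices, from $1$ to $D$. Distinct vertices of $\Sigma$ of the same color are not adjacent.

Let $Q$ be the small cover determined by $\Sigma$ and this coloring~\cite{DaJ}. We use the following standard properties.
\begin{itemize}
\item $Q$ is a closed connected $D$-manifold with an action of $\F_2^D$, locally modeled on the coordinate reflections of $\R^D$.
\item $Q$ is aspherical, because $\Sigma$ is a flag complex~\cite{DJS}.
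\item The mod $2$ equivariant cohomology of $Q$ is the face ring of $\Sigma$~\cite[Section 4]{DaJ}. It has a generator $y_v$ of degree one for each vertex $v$, and $y_vy_w=0$ if $v$ and $w$ are distinct and not adjacent.
\item The $i$-th coordinate class of $B\F_2^D$ maps to the sum $\theta_i$ of the $y_v$ of color $i$.
\item For each top simplex $\sigma$, the class $y_\sigma=\prod_{v\in\sigma}y_v$ restricts to the generator of $H^D(Q;\F_2)$.
\end{itemize}

Let $H\cong\F_2^k$ be the $2$-torsion subgroup of $T$. Let $\chi_1,\dots,\chi_D:H\to\F_2$ be a list in which each nonzero homomorphism occurs $k$ times and in which $\chi_1,\dots,\chi_k$ are linearly independent. Let $H$ act on $Q$ through $(\chi_1,\dots,\chi_D):H\to\F_2^D$. Then $M=(Q\times T)/H$ is a closed aspherical manifold of dimension $D+k=n$.

{\em The upper bound.} Let $C\subset H$ have order $q$. Exactly $k(2^k/q-1)$ of the $\chi_i$ vanish on $C$. By the local model, $\dim Q^C\le k(2^k/q-1)$. Hence
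$$q\,(2\dim Q^C+k+1)\le2n-q(k-1)\le2n-k+1,$$
and Proposition~\ref{central} gives $\dTC(M)\le2n-k$.

{\em The lower bound.} The manifold $M$ maps to the Borel construction of $Q$, so we may regard the $y_v$ as classes in $H^1(M;\F_2)$. The classes $\theta_1,\dots,\theta_k$ are then pulled back from a basis of $H^1(T/H;\F_2)$. So for each top simplex $\sigma$, the class
$$u_\sigma=y_\sigma\theta_1\cdots\theta_k$$
is the generator of $H^n(M;\F_2)$. If $v$ has color $i$, then $y_v\theta_i=y_v^2$. Thus $u_\sigma$ is a monomial of degree $n$ in the classes $y_v$ with $v\in\sigma$.

Choose top simplices $\sigma$ and $\tau$ in opposite facets of the cross-polytope. Then $y_vy_w=0$ for all $v\in\sigma$ and $w\in\tau$. Let $u'$ be the monomial $u_\tau$ with one factor removed; it is nonzero. In the monomial $u_\sigma u'$, replace each of the $2n-1$ factors $y$ by the zero-divisor $y\otimes1+1\otimes y$, and expand. A term vanishes if one of its two sides contains factors from both $\sigma$ and $\tau$. What remains is
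$$u_\sigma\otimes u'+u'\otimes u_\sigma.$$
This is nonzero, since the two terms have different bidegrees. The zero-divisor cup-length bound~\cite{F} gives $\TC(M)\ge2n-1$.
\end{proof}

\subsection{Counterexamples to the Jauhari--Knudsen conjecture}

\begin{thm}\label{JKconj}
Let $p>2k$ be a prime. Let $\Gamma=A_1*_AA_2$, where $A_1\cong A_2\cong\Z^k$ and $A=pA_1=pA_2$. Then
$$\TC_{\mathcal P}(\Gamma)\le k+2\qquad\text{and}\qquad\dTC(\Gamma)\ge2k.$$
\end{thm}
\begin{proof}
Let $H\subset T$ be the $p$-torsion subgroup, and let the graph $Q$ be the unreduced suspension of the set $H$. Then $(Q\times T)/H$ is the double mapping cylinder of $T/H\leftarrow T\to T/H$. This is a finite model for $B\Gamma$. The first inequality follows from Proposition~\ref{central}.

Suppose that $\dTC(\Gamma)<2k$. By Theorem~\ref{char} there is an $(A_1\times A_2)$-map
$$E(A_1\times A_2)\to\B_{2k}(\Gamma).$$
If $(a_1,a_2)\in A_1\times A_2$ fixes an element of $\Gamma$, then $a_1$ and $a_2$ are conjugate. Passing to $\Gamma/A=H*H$, we see that both lie in the central subgroup $A$, so $a_1=a_2$. Hence the group
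$$\bar A=(A_1\times A_2)/\delta A\cong\Z^k\times(\Z_p)^k$$
acts freely on $\Gamma$. The stabilizer of a simplex of $\B_{2k}(\Gamma)$ acts freely on its vertices, so it has order at most $2k<p$ and is trivial. Thus $\bar A$ acts freely on the $(2k-1)$-dimensional complex $\B_{2k}(\Gamma)$. It follows that
$$H^{2k}(\bar A;\F_p)\to H^{2k}(A_1\times A_2;\F_p)=\F_p$$
is zero.

On the other hand, $\delta A\subset p(A_1\times A_2)$. So the corresponding homomorphism is onto in degree one. The cohomology of $A_1\times A_2\cong\Z^{2k}$ is generated in degree one, so it is onto in degree $2k$ as well. This is a contradiction.
\end{proof}

\end{document}
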